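\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pants}[1]{\langle #1\rangle}

\begin{document}

\title[Genus-$1$ relations for rational homology disk smoothings]
{A short derivation of the genus-$1$ relations for rational homology disk smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Choi proved that every $3$-legged resolution graph which has a bad central vertex and admits a rational homology disk smoothing gives rise to a relation in the mapping class group of a genus-$1$ surface with boundary. One side of the relation describes the minimal resolution and the other a rational homology ball. We give a short proof. One normal form for the monodromy covers all seven families of graphs, and the relations follow from it by a few applications of the braid and lantern relations.
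\end{abstract}

\maketitle

\section{Introduction}

A rational blowdown removes a plumbing of spheres from a $4$-manifold and glues in a rational homology ball with the same boundary. The plumbings used by Fintushel--Stern \cite{FS} and J.~Park \cite{Park} are linear. Further examples come from normal surface singularities that have a smoothing with Milnor number zero, called a $\Q$HD smoothing. For weighted homogeneous singularities, the resolution graphs that occur were determined by Stipsicz--Szab\'o--Wahl \cite{SSW} and Bhupal--Stipsicz \cite{BS}. Those with three legs form ten families, labelled (a)--(j) in \cite[Figure~1]{Choi}.

In a Lefschetz fibration, a rational blowdown can sometimes be performed by exchanging one product of right-handed Dehn twists for another. Endo--Gurtas \cite{EG} showed that the lantern relation does this for a $(-4)$-sphere. Endo--Mark--Van Horn-Morris \cite{EMV} found relations on planar surfaces for the linear plumbings and for the families (a), (b) and (c). In the other seven families the central vertex has self-intersection $-2$ and valence $3$. It is therefore \emph{bad}: its valence exceeds the absolute value of its self-intersection. These families are listed in Table~\ref{graphs}, and Choi proved the following theorem about them.

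\begin{table}[ht]
\[
\begin{array}{c|c|c|l}
\text{family}&\text{first leg}&\text{second leg}&\text{third leg}\\ \hline
\text{(d)}& r+4 & 2 & 2^{[q]},\,3,\,2^{[r]},\,q+5\\
\text{(e)}& 3 & p+3 & 2^{[q]},\,4,\,2^{[p]},\,q+4\\
\text{(f)}& 3 & 2 & 2^{[q]},\,q+6\\
\text{(g)}& r+4 & p+3 & 2^{[q]},\,3,\,2^{[r]},\,3,\,2^{[p]},\,q+4\\
\text{(h)}& 4 & 4 & 2^{[q]},\,3,\,q+3\\
\text{(i)}& 6 & 3 & 2^{[q+1]},\,q+3\\
\text{(j)}& 6 & 2 & 2^{[q+1]},\,q+4
\end{array}
\]
\caption{The graphs with a bad central vertex $(p,q,r\ge0)$. The entries are the negatives of the self-intersections, read outward from the central $(-2)$-vertex, and $2^{[k]}$ stands for $k$ entries equal to $2$.}
\label{graphs}
\end{table}

\begin{thm}[{\cite[Theorem 1.1]{Choi}}]\label{main}
Let $\Gamma$ be a graph in Table~\ref{graphs}. There are a genus-$1$ surface $\Sigma_\Gamma$ with boundary and words $W_\Gamma$, $W'_\Gamma$ in right-handed Dehn twists, equal in the mapping class group of $\Sigma_\Gamma$, with the following properties. The Lefschetz fibration $X_\Gamma$ over the disk with monodromy $W_\Gamma$ is diffeomorphic to the minimal resolution of the corresponding singularity, that is, to the plumbing along $\Gamma$. The Lefschetz fibration $Y_\Gamma$ with monodromy $W'_\Gamma$ is a rational homology ball.
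\end{thm}

The proof in \cite{Choi} has five cases. Each is a separate sequence of Hurwitz moves whose intermediate curves are identified in figures, and three of them use the relations of \cite{EMV} for linear plumbings. We proceed differently. After identifying $X_\Gamma$, we conjugate $W_\Gamma$ to a normal form that is the same for all seven families. We then record only which triples of curves bound pairs of pants, so no intermediate curve has to be drawn. One identity, obtained from three lantern relations, settles the five families (d)--(h). The families (i) and (j) take a few lines each.

Several ingredients are borrowed, although we prove what we need about them. The fiber $\Sigma_\Gamma$ and the word $W_\Gamma$ are modelled on those of \cite{Choi}, which build on Gay--Mark \cite{GM} and Choi--Park \cite{CP}; related genus-$1$ open books appear in \cite{BO}. The length criterion of Lemma~\ref{length} and the idea of shortening $W_\Gamma$ by daisy relations are also in \cite{Choi}. The daisy relation is from \cite{EMV,PV}, and its proof below is the hole-splitting induction of \cite[Key Lemma 2.1]{EMV}.

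\begin{remark}
The proof is constructive, so following it produces the word $W'_\Gamma$. It does not use the existence of a $\Q$HD smoothing. Choi also discusses the contact structure on the boundary and compares $Y_\Gamma$ with a Milnor fiber. These matters are not part of Theorem~\ref{main}, and we do not return to them.
\end{remark}

\section{Monodromy relations}

We use the same letter for a simple closed curve and for the right-handed Dehn twist about it, and we compose as functions. Twists about disjoint curves are commuted without comment. The symbol $\pants{x,y,z}$ means that the curves $x,y,z$ bound a pair of pants, and $\sim$ denotes conjugacy.

On the torus $\R/4\Z\times\R/\Z$ let
\[
a_i=\{i\}\times\R/\Z\quad(i=0,1,2,3),\qquad b=\R/4\Z\times\{0\}.
\]
For $i=1,\dots,4$ let $D_i$ be a small disk centered at $(i-\frac12,\frac12)$, with boundary $d_i$; see Figure~\ref{torus}. The surface $\Sigma_\Gamma$ is obtained by removing the interior of $D_4$ and making $k_i$ holes in $D_i$ for $i=1,2,3$, where the $k_i$ are given in Table~\ref{data}. Thus $\pants{a_{i-1},d_i,a_i}$ for $i=1,2,3$, and the first Betti number of $\Sigma_\Gamma$ is
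\[
N=k_1+k_2+k_3+2 .
\]
A \emph{hole curve} is a curve parallel to the boundary of one of the holes in $D_1\cup D_2\cup D_3$. Let $\Delta$ be the product of all $k_1+k_2+k_3$ hole curves.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.4]
\draw[gray] (-0.15,-0.88) rectangle (3.85,0.12);
\foreach \i in {0,1,2,3}{\draw (\i,-0.88)--(\i,0.12) node[above]{$a_{\i}$};}
\draw (-0.15,0)--(3.85,0) node[right]{$b$};
\draw[red,rounded corners] (-0.15,-0.16)--(2.18,-0.16)--(2.18,-0.77)
  --(2.82,-0.77)--(2.82,-0.16)--(3.85,-0.16) node[right]{$b_{23}$};
\foreach \i in {1,2,3,4}{\draw (\i-0.5,-0.5) circle (0.17);
  \node at (\i-0.5,-0.5){$D_{\i}$};}
\end{tikzpicture}
\caption{The torus; opposite sides are identified.}
\label{torus}
\end{figure}

\begin{table}[ht]
\[
\begin{array}{c|c|ccc|c}
\text{family}& n & k_1 & k_2 & k_3 & H\\ \hline
\text{(d)--(g)} & q & q+4 & r+2 & p+1 & d_1^{\,r+1}e^{\,p+1}\Delta\\
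\text{(h)} & q & q+2 & 2 & 2 & d_1\Delta\\
\text{(i)} & q+1 & q+1 & 4 & 1 & \Delta\\
\text{(j)} & q+1 & q+2 & 4 & 0 & \Delta
\end{array}
\]
\caption{In the first row, put $p=-1$ for (d), $r=-1$ for (e), and $p=r=-1$ for (f). In that row $e\subset D_1$ is a curve enclosing $q+3$ holes, and $g$ denotes the remaining hole curve in $D_1$, so that $\pants{d_1,g,e}$.}
\label{data}
\end{table}

For $i,j\in\{1,2,3\}$ with $|i-j|=1$, let $b_{ij}$ be the image of $b$ under $a_ia_j^{-1}$. This map pushes the disk between $a_i$ and $a_j$ once around the vertical direction, so $b_{ij}$ is $b$ moved across that disk. Hence
\begin{equation}\label{bpants}
\pants{b,b_{12},d_2},\qquad \pants{b,b_{21},d_2},\qquad \pants{b,b_{23},d_3}.
\end{equation}
With $n$ and $H$ as in Table~\ref{data}, define
\[
W_\Gamma=a_0\,a_1^{\,n+1}\cdot b_{23}\cdot a_1a_2\cdot b\cdot H .
\]

\begin{prop}\label{plumbing}
The Lefschetz fibration $X_\Gamma$ with fiber $\Sigma_\Gamma$ and monodromy $W_\Gamma$ is diffeomorphic to the plumbing along $\Gamma$.
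\end{prop}

\begin{proof}
Let $\mathbb D$ be the base disk. The total space is $\Sigma_\Gamma\times\mathbb D$ with a $2$-handle attached along each letter of $W_\Gamma$. The letters lie, in order, in pages $\Sigma_\Gamma\times\{\theta\}$ with $\theta\in\partial\mathbb D$, and each has framing $-1$ relative to its page \cite[\S8.2]{GS}. Adjacent disjoint letters may be interchanged or put in the same page, so four pages suffice:
\begin{itemize}
\item[$\theta_1$:] $a_0$, then $n+1$ parallel copies of $a_1$, and the letters of $H$ in $D_1$;
\item[$\theta_2$:] $b_{23}$ and the hole curves in $D_3$;
\item[$\theta_3$:] $a_1$, $a_2$ and the hole curves in $D_2$;
\item[$\theta_4$:] $b$.
\end{itemize}
We use two moves on an attaching circle $z$ with framing $-f$ relative to its page. In both, a meridian of $z$ stays a meridian of $z$.
\begin{itemize}
\item[(A)] Let $y$ be a $(-1)$-framed circle in the page of $z$. Let $\tau$ be a properly embedded arc in the fiber that crosses $y$ and $z$ once each and misses the other circles of all four pages. Slide $z$ over $y$ along $\tau$, and cancel $y$ against the $1$-handle dual to $\tau$. This cuts the fiber along $\tau$, deletes $y$, and replaces $z$ by its band sum with $y$, with framing $-f-1$.
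\item[(B)] Let $z$ be parallel in its page to a $(-1)$-framed circle $x$. Sliding $z$ over $x$ turns it into a meridian of $x$ with framing $-f-1$.
\end{itemize}

\emph{The first page.} Let $(c_1,\dots,c_m)$ be the third leg of $\Gamma$, and let $x_0$ be the copy of $a_1$ nearest to $D_2$. The circles of this page cut the strip from $a_0$ to $x_0$ into collars of the holes and a chain of planar pieces $P_1,\dots,P_m$. Here $x_0\subset\partial P_1$, and $P_j$ meets $P_{j+1}$ in a circle $x_j$. Comparing the two tables shows that $P_j$ has exactly $c_j$ boundary circles. For (g), for instance, the pieces are $q$ annuli, the pants $\pants{a_1,a_0,d_1}$, then $r$ annuli, the pants $\pants{d_1,g,e}$, then $p$ annuli, and a piece bounded by $e$ and $q+3$ hole curves. Let $x_m$ be one of the hole curves in $\partial P_m$. Each of the $c_j-2$ circles $y\subset\partial P_j$ other than $x_{j-1}$ and $x_j$ is a hole curve or $a_0$.

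Treat $j=m,m-1,\dots,1$ in turn. If $c_j>2$, then $x_j$ lies in $D_1$, and the earlier cuts have joined the holes inside $x_j$ into one. For each $y$, apply (A) with $z=x_j$. Use an arc that starts on the hole inside $y$ (on $d_4$ if $y=a_0$), crosses $y$, $P_j$ and $x_j$, and ends on the hole inside $x_j$. These arcs can be chosen to miss $b$ and $b_{23}$. Now $x_j$ is parallel to $x_{j-1}$ and has framing $1-c_j$, which also holds if $c_j=2$. Move (B) makes it a meridian of $x_{j-1}$ with framing $-c_j$. At the end, only $x_0$ is left in this page, with the third leg attached to it.

\emph{The third and second pages.} Apply (A) with $z=a_2$ to the $k_2$ hole curves in $D_2$, using arcs from the holes across $a_2$ to $d_4$. Then (B) makes $a_2$ a meridian of $a_1$ with framing $-(k_2+2)$. This is the first leg. Next apply (A) with $z=b_{23}$ to the $k_3$ hole curves in $D_3$, using arcs from the holes across $b_{23}$ to $d_4$. This turns $b_{23}$ into a copy of $b$ with framing $-(k_3+1)$.

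\emph{The center.} After these $k_1+k_2+k_3$ cuts the fiber is a regular neighborhood of $a_1\cup b$. Write it as a square $Q$ with two bands, where $I_a=a_1\cap Q$ and $I_b=b\cap Q$ are the midlines of $Q$. The pages $\theta_1,\theta_3$ each contain a copy of $a_1$, and the pages $\theta_2,\theta_4$ each contain a copy of $b$. So exactly two circles run over each of the two $1$-handles, once each. Cancelling the $1$-handle merges these two circles and adds their framings, and their meridians become meridians of the merged circle. In the $0$-handle $Q\times\mathbb D$, the two merged circles bound the flat disks
\[
I_a\times[\theta_1,\theta_3]\qquad\text{and}\qquad I_b\times[\theta_2,\theta_4],
\]
where the brackets denote chords of $\mathbb D$. These disks meet transversely in one point. Their boundaries therefore form a Hopf link, with framings $-2$ and $-(k_3+2)$. The $(-2)$-framed component carries the first and third legs, and the other component is the second leg. This is the standard diagram of the plumbing.
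\end{proof}

We turn to $W'_\Gamma$. Let $\PP_k$ be the set of products of $k$ right-handed Dehn twists in the mapping class group of $\Sigma_\Gamma$. It is closed under conjugation. Since $\varphi\chi\psi=(\varphi\chi\varphi^{-1})\varphi\psi$, we also have
\begin{equation}\label{insert}
\varphi\psi\in\PP_k,\quad \chi\in\PP_l\quad\Longrightarrow\quad \varphi\chi\psi\in\PP_{k+l}.
\end{equation}

\begin{lem}\label{length}
If $W_\Gamma$ is conjugate to an element of $\PP_N$, then Theorem~\ref{main} holds for $\Gamma$.
\end{lem}

\begin{proof}
In this case $W_\Gamma$ equals a word $W'_\Gamma$ of $N$ right-handed twists. The boundaries of $X_\Gamma$ and $Y_\Gamma$ are given by the same open book. By Proposition~\ref{plumbing}, $\partial Y_\Gamma$ therefore bounds a negative definite tree of spheres, so it is a rational homology sphere. The manifold $Y_\Gamma$ consists of one $0$-handle, $N$ $1$-handles and $N$ $2$-handles. Hence $H_1(\partial Y_\Gamma)\to H_1(Y_\Gamma)$ is onto and $H_1(Y_\Gamma;\Q)=0$. The vanishing cycles thus form a basis of $H_1(\Sigma_\Gamma;\Q)$. So $H_2(Y_\Gamma;\Q)=0$, and the fibration is allowable.
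\end{proof}

We use the lantern relation \cite[Proposition 5.1]{FM} in the following form. Suppose that pairs of pants $\pants{\delta_1,\delta_2,z}$ and $\pants{z,\delta_3,\delta_4}$, glued along $z$, form a four-holed sphere $S$. Choose any curve $x\subset S$ that meets $z$ twice and satisfies $\pants{x,\delta_1,\delta_3}$; such curves exist. Then there is a curve $y\subset S$ with
\[
\delta_1\delta_2\delta_3\delta_4=x\,y\,z,\qquad
\pants{y,\delta_1,\delta_4},\quad \pants{y,\delta_2,\delta_3},\quad \pants{x,\delta_2,\delta_4}.
\]
(Every such pair $(x,z)$ is standard up to an orientation-preserving diffeomorphism of $S$.) We are free to exchange the labels $\delta_3$ and $\delta_4$.

If a curve $d$ bounds a disk with $k\ge0$ holes, with hole curves $\partial_1,\dots,\partial_k$, put
\[
\hat d=\partial_1\cdots\partial_k\,d^{-1}.
\]
This element commutes with the twist about every curve outside the disk.

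\begin{lem}[Daisy relation]\label{daisy}
Let $d$ bound a disk with $k\ge0$ holes, and let $\pants{x,y,d}$ be a pair of pants outside this disk. Then $x^{k-1}y\,\hat d\in\PP_k$.
\end{lem}

\begin{proof}
If $k=0$, then $x$ and $y$ are isotopic and the product is trivial. Otherwise let $d'$ enclose the first $k-1$ holes. The lantern relation for $\pants{x,y,d}$ and $\pants{d,d',\partial_k}$ gives $x\,y\,d'\partial_k=z\,y'd$ with $\pants{x,y',d'}$. Hence $x^{k-1}y\,\hat d=z\cdot x^{k-2}y'\,\widehat{d'}$, and we conclude by induction.
\end{proof}

The next lemma gives the normal form. It uses only the braid relations $a_iba_i=ba_ib$. Put
\[
J=b\,a_1a_3\,b,\qquad \Phi=a_0\,a_2\,a_3^{\,n}\,J .
\]

\begin{lem}\label{braid}
We have $W_\Gamma\sim\Phi H$. Moreover, for a certain curve $b^*$,
\begin{align}
a_i\,b\,a_j&=b_{ij}\,a_i\,b, \label{B1}\\
Ja_1=a_3J,&\qquad Ja_3=a_1J, \label{B2}\\
a_2J=b_{23}\,a_1a_2\,b\,a_1&=b_{21}\,a_2a_3\,b\,a_3, \label{B3}\\
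J&=a_3\,b\,b^*a_3. \label{B4}
\end{align}
\end{lem}

\begin{proof}
For \eqref{B1}, note that $b_{ij}a_ib=a_ia_j^{-1}\,ba_jb=a_iba_j$. Next,
\[
Ja_1=b\,a_3\,(a_1ba_1)=(b\,a_3b)\,a_1b=a_3J,
\]
\[
a_2J=(a_2ba_3)\,a_1b=b_{23}\,a_2\,(ba_1b)=b_{23}\,a_1a_2\,b\,a_1 .
\]
Exchanging $a_1$ and $a_3$ gives the other halves of \eqref{B2} and \eqref{B3}. Let $b^*$ be the image of $b$ under $a_1a_3$. Then $J=b\,b^*a_1a_3$, so $a_3^{-1}J=Ja_1^{-1}=b\,b^*a_3$, which is \eqref{B4}. Finally, \eqref{B3} and \eqref{B2} give
\[
W_\Gamma=a_1^{\,n+1}a_0a_2\,J\,a_1^{-1}H\sim a_0a_2\,J\,a_1^{\,n}H=\Phi H.\qedhere
\]
\end{proof}

It remains to show that $\Phi H$ is conjugate to an element of $\PP_N$ for each row of Table~\ref{data}.

\subsection{Relations for the (d), (e), (f) and (g) families}

We apply the lantern relation three times. Each line shows the two pairs of pants that are glued, the resulting relation, and the new pairs of pants that we need.
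\begin{align}
&\pants{a_0,d_1,a_1},\ \pants{a_1,d_2,a_2}: & a_0a_2\,d_1d_2&=s\,u\,a_1, && \pants{s,d_1,d_2},\ \pants{u,d_1,a_2};\label{L1}\\
&\pants{u,a_2,d_1},\ \pants{d_1,g,e}: & u\,a_2\,g\,e&=v\,w\,d_1, && \pants{v,e,a_2},\ \pants{w,g,a_2};\label{L2}\\
&\pants{v,e,a_2},\ \pants{a_2,d_3,a_3}: & v\,a_3\,e\,d_3&=s'y\,a_2, && \pants{s',e,d_3},\ \pants{y,e,a_3}.\label{L3}
\end{align}
All the new curves are disjoint from $a_3$, $d_2$, $d_3$, $e$ and $g$, and $w$ is also disjoint from $a_2$. Using \eqref{L1}, \eqref{L2}, \eqref{L3} and \eqref{B2} in this order, we obtain
\begin{align}
\Phi\cdot g\,e^2d_2d_3
&=s\,(u\,a_2\,g\,e\,d_1^{-1})\,(a_3\,e\,d_3\,a_2^{-1})\,a_3^{\,n-1}a_1J\notag\\
&=s\,(v\,a_3\,e\,d_3\,a_2^{-1})\,w\,a_3^{\,n-1}a_1J\notag\\
&=s\,s'y\,a_3^{\,n-1}\,w\,J\,a_3. \label{key}
\end{align}

For these four families $n=q$ and
\[
H=(g\,e^2d_2d_3)\cdot d_1^{\,r+1}e^{\,p}\,\hat e\,\hat d_2\,\hat d_3 .
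\]
Write $d_1^{\,r+1}$ to the left of $\Phi$ and substitute \eqref{key} and \eqref{B4}. Conjugating the final $a_3^2$ to the front gives
\[
\Phi H\sim\bigl(d_1^{\,r+1}s\,\hat d_2\bigr)\,\bigl(e^{\,p}s'\hat d_3\bigr)\,\bigl(a_3^{\,q+2}y\,\hat e\bigr)\,w\,b\,b^* .
\]
By Lemma~\ref{daisy}, the three brackets lie in $\PP_{r+2}$, $\PP_{p+1}$ and $\PP_{q+3}$. This includes the cases $p=-1$ and $r=-1$. The total length is $p+q+r+9=N$.

\subsection{Relations for the (h) family}

The derivation of \eqref{key} does not depend on the numbers of holes inside $e$ and $g$. Here we let $e$ enclose all $q+2$ holes of $D_1$ and let $g$ bound a disk. As twists, $g=1$, $e=d_1$ and $w=a_2$. Also $n=q$ and $H=(e^2d_2d_3)\,\hat e\,\hat d_2\,\hat d_3$. Substituting \eqref{key} and $a_2J=b_{21}a_2a_3\,b\,a_3$, and again conjugating $a_3^2$ to the front, we get
\[
\Phi H\sim s\,s'\,\bigl(a_3^{\,q+1}y\,\hat e\bigr)\,b_{21}\,\bigl(a_2a_3\,\hat d_3\bigr)\,b\,\hat d_2 .
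\]
By Lemma~\ref{daisy}, the two brackets lie in $\PP_{q+2}$ and $\PP_2$, and $b_{21}b\,\hat d_2\in\PP_2$ by \eqref{bpants}. By \eqref{insert}, the product lies in $\PP_{q+8}=\PP_N$.

\subsection{Relations for the (i) family}

Here $k_1=n$, $N=n+7$ and $H=d_1d_2d_3\,\hat d_1\hat d_2$. Let $t$ be the boundary of a regular neighborhood of $D_2$, $D_3$ and the horizontal segment joining them. It is disjoint from $b$ and meets $a_2$ twice. With new curves $s,u,y$, two lantern relations give
\begin{align*}
&\pants{d_2,d_3,t},\ \pants{t,a_1,a_3}: & a_1a_3\,d_2d_3&=a_2\,u\,t;\\
&\pants{a_0,d_1,a_1},\ \pants{a_1,t,a_3}: & t\,a_0a_3\,d_1&=s\,y\,a_1,\qquad \pants{y,d_1,a_3}.
\end{align*}
The first yields $J\,d_2d_3=b\,a_2\,u\,b\,t$. Conjugating $t$ to the front and applying the second, we find
\[
\Phi H\sim (t\,a_0a_3d_1)\,a_3^{\,n-1}\,a_2ba_2\,u\,b\,\hat d_1\hat d_2
= s\,\bigl(a_3^{\,n-1}y\,\hat d_1\bigr)\,a_1a_2ba_2\,u\,b\,\hat d_2 .
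\]
By \eqref{B1}, $a_1a_2ba_2=a_1ba_2b=b_{12}\,a_1b^2$. Therefore
\[
\Phi H\sim s\,\bigl(a_3^{\,n-1}y\,\hat d_1\bigr)\,b_{12}\,a_1\,b^2\,u\,b\,\hat d_2 .
\]
By Lemma~\ref{daisy}, the bracket lies in $\PP_n$ and $b_{12}b^3\hat d_2\in\PP_4$. Together with $s$, $a_1$ and $u$, this gives length $n+7=N$ by \eqref{insert}.

\subsection{Relations for the (j) family}

Here $k_1=n+1$, $N=n+7$ and $H=d_1d_2\,\hat d_1\hat d_2$. Since $D_3$ has no holes, $a_3$ is isotopic to $a_2$. By \eqref{B1},
\[
a_1J=(a_1ba_1)\,a_2b=b\,(a_1ba_2)\,b=b\,b_{12}\,a_1b^2 .
\]
With $s$ and $u$ as in the lantern relation \eqref{L1}, we obtain
\[
\Phi H=s\,u\,a_2^{\,n}\,a_1J\,\hat d_1\hat d_2=s\,\bigl(a_2^{\,n}u\,\hat d_1\bigr)\,b\,b_{12}\,a_1\,b^2\,\hat d_2 .
\]
By Lemma~\ref{daisy}, the bracket lies in $\PP_{n+1}$ and $b_{12}b^3\hat d_2\in\PP_4$. Together with $s$ and $a_1$, this gives length $n+7=N$ by \eqref{insert}.

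In every case $W_\Gamma\sim\Phi H$ is conjugate to an element of $\PP_N$, so Theorem~\ref{main} follows from Lemma~\ref{length}. \qed

\end{document}
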